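\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.4cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ve}{\varepsilon}
\newcommand{\dv}{{\rm div}}
\newcommand{\D}{\mathfrak D}
\newcommand{\Hs}{\mathsf H}
\newcommand{\Es}{\mathsf E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\W}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\pf}{{\it Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}

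\title{Anomalous Dissipation for the Unforced 2D Density-Dependent Navier-Stokes Equations with Vacuum and Fixed Initial Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a density patch on the two-dimensional torus and a smooth initial velocity, both independent of the viscosity, for which the nonhomogeneous incompressible Navier-Stokes equations dissipate energy anomalously. Along a sequence of viscosities tending to zero, every finite energy weak solution loses a fixed positive amount of energy before time $1$. There is no external force and no boundary. The energy is lost in a thin vacuum layer between two colliding parts of the patch.
\end{abstract}

Math Subject Classification: 35Q35; 76D05; 76D08.

\section{Introduction}
On the torus $\T^2=(\mathbb R/2\pi\mathbb Z)^2$, with coordinates $(x,y)\in[-\pi,\pi]^2$, consider the density-dependent Navier-Stokes system
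\begin{equation}\label{NS}
\begin{cases}
\p_t\rho+\dv(\rho u)=0,\\
\p_t(\rho u)+\dv(\rho u\otimes u)-\mu\Delta u+\na P=0,\\
\dv\,u=0,
\end{cases}
\qquad(\rho,\rho u)|_{t=0}=(\rho_0,\rho_0u_0),
\end{equation}
for the density $\rho\ge0$, the velocity $u$ and the pressure $P$. The viscosity $\mu>0$ is constant.

For fixed $\mu$ the two-dimensional theory is well developed. We refer to \cite{AKM} for positive densities and to Lions \cite{L} for weak solutions with vacuum and the density patch problem. L\"u-Shi-Zhong \cite{LSZ} obtained large global strong solutions in the plane with far-field vacuum, and Danchin-Mucha \cite{DM} treated arbitrary bounded densities on $\T^2$. Further results on uniqueness and decay are in \cite{PT,V,FLW}. The basic $H^1$ estimate of \cite{LSZ} follows from Gronwall's inequality and deteriorates exponentially as $\mu\to0$. It leaves open whether the dissipated energy $\mu\int_0^T\|\na u\|_{L^2}^2dt$ tends to zero. Failure of this is called anomalous dissipation, or the zeroth law of turbulence.

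For constant density, anomalous dissipation on $\T^2$ is excluded for smooth data by the enstrophy balance. It is excluded even for vortex sheets of one sign \cite{DP,ELN}. For variable density, the inviscid limit has been studied on the lifespan of a smooth Euler solution \cite{D,SW}. The examples of anomalous dissipation for incompressible flow that we know from the literature concern passive scalars \cite{AV,CCS}, or use an external force \cite{BD,CP} or a driving boundary \cite{B}. We show that \eqref{NS} dissipates anomalously with neither, in two dimensions, and from a single initial datum.

We write $\|\cdot\|$ for $L^2$ norms, $\dot u=u_t+u\cdot\na u$ and $\na^\perp=(\p_y,-\p_x)$. Fix a smooth odd function $\chi_0$ on $\T$ equal to $1$ on $[1/8,3]$, and set
\begin{equation}\label{u0}
u_0\triangleq\na^\perp\big(\chi_0(y)\sin x\big).
\end{equation}

\begin{definition}
Let $0\le\rho_0\le1$. A weak solution is a pair with $0\le\rho\le1$, $\rho\in C([0,T];L^1)$ and $u\in L^2(0,T;H^1)$ for all $T$, which satisfies \eqref{NS} and its initial conditions in the sense of distributions, and for which
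\[
\|\sqrt\rho u(t)\|^2+2\mu\int_0^t\|\na u\|^2dt'\le\|\sqrt{\rho_0}u_0\|^2\quad\text{for a.e. }t.
\]
\end{definition}
Such solutions exist for every $\mu>0$, see \cite{L,DM}. We prove the following.

\begin{theorem}\label{thm}
There are an open set $\Omega\subset\T^2$, constants $c_0,C_0>0$ and a sequence $\mu_j\to0$ such that every weak solution of \eqref{NS} with $\rho_0=1_\Omega$, $u_0$ as in \eqref{u0} and $\mu=\mu_j$ satisfies
\begin{equation}\label{main}
\mu_j\int_{1-C_0\sqrt{\mu_j}}^{1}\|\na u\|^2dt\ge c_0.
\end{equation}
On the other hand, for all $T<1$ and $\mu\le1$, every weak solution with these data satisfies
\begin{equation}\label{before}
\mu\int_0^T\|\na u\|^2dt\le C(T)\mu .
\end{equation}
\end{theorem}

\begin{remark}
The set $\Omega$ consists of two lens-shaped regions and countably many strips. If the patch may depend on $\mu$, then two smooth strips, whose boundaries converge in $C^6$ as $\mu\to0$, give \eqref{main} for all small $\mu$. Smooth positive densities close enough to these patches in $L^1$ do so as well. See Proposition \ref{prop}.
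\end{remark}

\begin{remark}
Vacuum is essential to the proof, since the lower bound comes from the region where $\rho=0$. We do not settle the question for a fixed density that is continuous or bounded away from zero.
\end{remark}

Let us describe the proof. Two liquid bodies move with the vertical shear flow $(0,\mp\cos x)$ and would touch along a segment at $t=1$. At time $1-\tau$, a flux of order one leaves a gap of width $\tau$. This dissipates energy at rate $\mu\tau^{-3}$, so \eqref{main} follows if the motion persists until $\tau\sim\sqrt\mu$. This is the air cushioning regime, for which Smith-Li-Wu \cite{SLW} formally derived a reduced model. Equation \eqref{red} below is their model in our geometry. There are three difficulties.

First, the pressure has a corner at each end of the contact segment. A body of fixed thickness responds to it with a logarithmic singularity, which destroys uniform control of the gap. We therefore taper the body towards these ends (Lemma \ref{resp}). The taper must improve as $\mu\to0$, and we achieve this with fixed data by cutting the body along ever thinner vacuum slits. At viscosity $\mu_j$ the earlier slits detach the material behind them, while the later ones have a negligible effect.

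Second, the expected total shear on the liquid surface is of order $\mu^{-1/2}$, too large for a direct stability argument. We construct the solution in spaces of tangentially analytic functions with shrinking radius, as in boundary layer theory \cite{SC,LCS}. We use semi-Lagrangian coordinates \cite{Br}, and obtain analyticity of linear operators from dependence on a parameter, in the spirit of \cite{A}.

Third, the displacement of the surface changes the resistance of the gap at leading order. At low frequencies we invert this feedback by comparison with the reduced model (Lemmas \ref{lub} and \ref{feed}), using cubic test functions of the kind found in \cite{H}. At high frequencies the feedback is small.

Section 2 contains a stability estimate and the analytic norms. Section 3 gives the estimates for one configuration of strips, and Section 4 proves Theorem \ref{thm}.

\section{Preliminaries}
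The first lemma is a quantitative weak-strong stability estimate. The density difference is measured in $H^{-1}$, as in \cite{DM}. We denote by $\|f\|_{\mathcal M}$ the norm of multiplication by $f$ on $H^1(\T^2)$.

\begin{lemma}\label{stab}
Let $(\rho,u)$ be a weak solution with data $(\rho_0,u_0)$ and $\mu\le 1/2$. Let $(\bar\rho,\bar u)$ solve the equations \eqref{NS} on $(0,T]$, $T\le1$, with $0\le\bar\rho\le1$, $\bar\rho(0)=\bar\rho_0$ and $\bar u\in H^1_{\rm loc}((0,T];H^1)$. Assume that
\begin{equation}\label{Gam}
\sup_t\Big(\|\bar u\|_{L^\infty\cap H^1}+t^{-1/2}\|\sqrt{\bar\rho}(\bar u-u_0)\|\Big)
+\int_0^T\Big(\|\na\bar u\|_{L^\infty}+t^2\|\dot{\bar u}\|_{\mathcal M}^2\Big)dt\le\Gamma,
\end{equation}
where $\Gamma\ge\mu^{-1}+(\int\rho_0)^{-1}$. If $0<t_0<T$ and $\|\rho_0-\bar\rho_0\|\le t_0^2$, then, with $C$ absolute,
\[
\mu\int_{t_0}^T\|\na(u-\bar u)\|^2dt\le t_0^{1/2}\exp(\Gamma^C).
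\]
\end{lemma}
\pf Put $v=u-\bar u$, $E=\int\rho|v|^2$, $X=\|\rho-\bar\rho\|_{H^{-1}}$ and $I(t)=\int_0^t\|\na\bar u\|_{L^\infty}$. Since $(\p_t+\bar u\cdot\na)(\rho-\bar\rho)=-\dv(\rho v)$, testing with functions transported by $\bar u$ gives
\begin{equation}\label{X}
X(t)\le e^{I(t)}t_0^2+\int_0^te^{I(t)-I(t')}E(t')^{1/2}dt'.
\end{equation}
For $t\le t_0$ the two mass equations give $X\le C\Gamma t_0$. Hence
\[
\int\rho|\bar u-u_0|^2\le\Gamma^2t+X\big\||\bar u-u_0|^2\big\|_{H^1}\le\Gamma^Ct_0 .
\]
Testing \eqref{NS} with $u_0$ and $|u_0|^2$ shows that $\int\rho u\cdot u_0$ and $\int\rho|u_0|^2$ both equal $\int\rho_0|u_0|^2+O(\sqrt t)$. Therefore
\[
E(t)\le\int\rho_0|u_0|^2-2\int\rho u\cdot\bar u+\int\rho|\bar u|^2\le Z_0\triangleq\Gamma^Ct_0^{1/2}\qquad\text{for a.e. }t\le t_0 .
\]
On $(t_0,t)$ we test the equations of $(\rho,u)$ with $\bar u$ and $|\bar u|^2$, and that of $\bar u$ with $v$. With the energy inequality this gives
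\[
E(t)+2\mu\int_{t_0}^t\|\na v\|^2\le Z_0-2\int_{t_0}^t\!\int\Big((\rho-\bar\rho)\dot{\bar u}\cdot v+\rho(v\cdot\na\bar u)\cdot v\Big).
\]
We have $\|v\|_{H^1}\le C\Gamma(E^{1/2}+\|\na v\|)$. By Young's and Gronwall's inequalities, $E+\mu\int_{t_0}^t\|\na v\|^2\le Z$, where
\[
Z'=(2\|\na\bar u\|_{L^\infty}+1)Z+\Gamma^C\|\dot{\bar u}\|_{\mathcal M}^2X^21_{t>t_0},\qquad Z(0)=Z_0 .
\]
The function $e^{-2I}Z$ is nondecreasing, so \eqref{X} gives $X\le2tZ^{1/2}$ for $t\ge t_0$. Gronwall's inequality and \eqref{Gam} finish the proof. \qed

We shall choose small absolute constants $c_*,\kappa,\delta,\ve$, in this order, and put
\[
h=(\mu/\kappa)^{1/2},\qquad b=\mu^{1/2+\delta},\qquad K=\mu^{-6\delta},\qquad\Lambda=\mu^{-\ve},\qquad L=\log(1/\mu).
\]
From now on $\mu$ is sufficiently small. Constants implied by $\lesssim$ are independent of $\mu$, and $A\preceq B$ means $A\le\Lambda^CB$. \emph{Every exponent $C$ is absolute}: it does not depend on $\delta$, $\ve$ or the configuration of Section 3. The projection onto the frequencies $|k|\le K$ in $x$ is denoted by $P_K$.

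For $0<t\le1-10h$ let
\[
\tau=1-t,\qquad s=\log(t/\tau),\qquad\text{so that}\quad\p_s=t\tau\p_t .
\]
Spatial norms may carry powers of $\tau$ as weights. These are comparable to constants on unit intervals of $s$. Given such a norm, and writing $f=\sum f_ke^{ikx}$, we define
\[
[f]_s=\sup_{s'\le s}\|f\|_{H^1(s'-1,s')},\qquad[f]=\sup_s\,[f]_s,\qquad
\W f=\sum_k\sup_se^{r(s)|k|}[f_ke^{ikx}]_s .
\]
Here
\[
r=r_0\big(2-L^{-1}\log(1/\tau)\big)\in[r_0,2r_0],\qquad\p_sr=-r_0t/L,\qquad r_0=\Lambda^{-C},
\]
and the last exponent is chosen large enough for the finitely many uses of Lemma \ref{wien}(a). All operators below are causal. The \emph{norm} of an operator is the supremum over $s$ of its norm with respect to $[\cdot]_s$.

Let $f_\alpha$ be the translate of a function $f$ by $\alpha$ in $x$, and let $T_\alpha$ be the conjugate of an operator $T$ by this translation. We call $f$ or $T$ \emph{tame} if this family extends holomorphically to $|{\rm Im}\,\alpha|\le\Lambda^{-C}$ with norm at most $\Lambda^C$. Products of tame objects are tame. By Cauchy's estimate, $x$-derivatives of tame functions are tame. By a Neumann series on a narrower strip, the inverse of a tame operator is tame if its norm is at most $\Lambda^C$.

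\begin{lemma}\label{wien}
(a) If $T/A$ is tame and $T$ has norm at most $A'$, then $\W{Tf}\preceq\sqrt{AA'}\,\W f$. Similarly $\W f\preceq\sqrt{AA'}$ if $f/A$ is tame and $[f]\le A'$.

(b) Let $f\cdot g$ be a bilinear operation which adds $x$-frequencies and has norm at most one on single modes at each time. Then $\W{f\cdot g}\lesssim\W f\,\W g$.

(c) If, moreover, the norm of the target space is nonincreasing in time, then for $j=0,1$ and $\vartheta\in\{1,\tau,\tau/\tau'\}$,
\[
\W{\textstyle\int_{-\infty}^s\vartheta\,t'\,(f\cdot\p_x^jg)(s')\,ds'}\preceq\W f\,\W g .
\]
\end{lemma}
\pf (a) The $m$-th Fourier coefficient of $\alpha\mapsto T_\alpha$ shifts frequencies by $\pm m$. Its norm is at most $\min(A',\Lambda^CAe^{-8r_0|m|})$. We take the geometric mean, multiply by $e^{2r_0|m|}$ and sum. Functions are treated in the same way.

(b) This holds because $H^1$ of an interval is an algebra.

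(c) It suffices to take single modes of norm one, with $g$ of frequency $k$. The integral is bounded pointwise by using $\int t'ds'\le L$ and
\[
\int_{-\infty}^st'|k|e^{-(r(s')-r(s))|k|}ds'\le L/r_0 .
\]
For its $s$-derivative it remains to show that $\|g\|_{L^2(s-1,s)}\lesssim q^{-1}e^{-r(s)|k|}$ when $q\triangleq|k|tr_0/L\ge1$. Let $s'\in(s-1,s)$. On the $i$-th interval of length $1/q$ preceding $s'$, $i\le q+1$, the $L^1$ norm of $\p_sg$ is $\lesssim q^{-1/2}e^{-r(s')|k|-ci}$. Also $|g(s'-1)|\lesssim e^{-r(s')|k|-cq}$. Hence $|g(s')|\lesssim q^{-1/2}e^{-r(s')|k|}$, and integration over $(s-1,s)$ gains the other factor $q^{-1/2}$. \qed

\section{A Priori Estimates}
Let $\mathcal G$ be the intersection of the Gevrey classes of all orders $\nu>1$. It contains cutoff functions. Fix an even $\Phi_1\in\mathcal G(\T)$, nondecreasing on $[0,\pi]$, equal to $0$ on $[0,1/2]$ and to $3/2$ on $[1,\pi]$. Fix also a nonincreasing $\beta\in\mathcal G(\mathbb R)$ equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$.

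A \emph{configuration} consists of the following objects.
\begin{itemize}
\item Numbers $a\in[2/5,1/2]$ and $\ell\in(0,1/100]$. We write $\xi=\cos x-\cos a$.
\item An even $\Phi\in\mathcal G(\T)$, nondecreasing on $[0,\pi]$ and zero on $[0,a]$, with $\Phi\ge\Phi_1$ and $\|\Phi-\Phi_1\|_{C^3}<1/10$.
\item Even real-analytic functions $0=m_0<m_1<\dots<m_{2n-1}<1/10$ on $\T$, with
\begin{equation}\label{m}
m_1=m\triangleq c_*\big(\xi+\sqrt{\xi^2+\ell^2}+\ell\big).
\end{equation}
\end{itemize}
With absolute constants, $m$ is comparable to $c_*(\xi_++\ell)$ and $m+|m'|+m|m''|\le Cc_*$. In this section a configuration is fixed. Define
\begin{equation}\label{V}
V=\frac{\ell\,\beta(\xi/\ell)}{\xi+\sqrt{\xi^2+\Lambda^{-2}}+\Lambda^{-1}},\qquad\Phi_\mu=\Phi+hV,
\end{equation}
\begin{equation}\label{Om}
\Omega_\mu=\Big\{(x,y):\ |y|-\cos x-\Phi_\mu(x)\in\bigcup_{i=0}^{n-1}\big(m_{2i}(x),m_{2i+1}(x)\big)\Big\}.
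\end{equation}

\subsection{Estimates for the Reduced Model}
We first replace $\Phi_\mu$ by an analytic function. The number $C_1\ge1$ will be fixed in Section 4. No exponent $C$ depends on it.

\begin{lemma}\label{app}
There is an even tame function $\bar\Phi$ with $\|\bar\Phi-\Phi_\mu\|_{C^6}\le\exp(-\mu^{-2C_1})$, and $\bar\Phi\to\Phi$ in $C^6$. The function $g_0\triangleq\tau\cos x+\bar\Phi$ satisfies $g_0\ge\tau/3$ and is comparable to $\tau+\Phi_\mu$ with absolute constants. For complex $|\alpha|\le\Lambda^{-C}$,
\begin{equation}\label{rel}
|g_0(t,x+\alpha)-g_0(t,x)|\preceq|\alpha|\,g_0(t,x).
\end{equation}
\end{lemma}
\pf We have $\|hV\|_{C^6}\lesssim h\Lambda^7$ and $|\p_x^j\Phi_\mu|\le C_\nu^{j+1}\Lambda^jj!^\nu$ for each $\nu>1$. So the Fourier coefficients of $\Phi_\mu$ are $\lesssim\exp(-c(|k|/\Lambda)^{1/\nu})$. Let $\bar\Phi$ be the truncation to $|k|\le\mu^{-4C_1}$. For $\nu$ close to $1$, the error has the stated size and $(|k|/\Lambda)^{1/\nu}\ge|k|\Lambda^{-2}$ for all retained modes. Thus $\bar\Phi$ is tame. The bounds on $g_0$ follow since $\cos x\ge1/2$ or $\Phi\ge3/2$ at each point.

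Interpolation on $[0,x]$ and monotonicity give $|\Phi'|\lesssim\Phi^{1-\ve}$. Hence $|\p_xg_0|\preceq g_0$, and $g_0\le2g_0(t,x)$ on a real interval of radius $\Lambda^{-C}$ about $x$. We apply the two-constants theorem in the disc having this diameter. Since $h^{-C/\Lambda}\to1$, it gives $|g_0|\le3g_0(t,x)$ in the concentric disc which is $\Lambda$ times smaller. Cauchy's estimate yields \eqref{rel}. \qed

Let $\mathcal O=\{0<y-\bar\Phi<m\}$ be the first strip at the collision time. For a function $p$ on $\T$ with mean $\bar p$, solve
\[
\int_{\mathcal O}\na\chi\cdot\na\theta=\int_\T(p-\bar p)\,\theta(x,\bar\Phi(x))\,dx\quad\text{for all }\theta\in H^1(\mathcal O).
\]
Let $\cK p$ be the trace of $\chi$ on the lower boundary, normalized to have zero mean. The operator $\cK$ is symmetric. By elliptic regularity it maps $L^2\to H^1$ and $C^{1/2}\to C^{3/2}$ with norm $\lesssim1$. It is tame in these spaces, because the problem has tame coefficients once $\mathcal O$ is flattened. For a gap width $g(t,x)$, the reduced equation is
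\begin{equation}\label{red}
\p_tf=-3\mu\,\cK\Big(\frac{\sin x+f}{g^3}\Big),\qquad f|_{t=0}=0 .
\end{equation}
We need estimates for it which are independent of the configuration. They hold in the algebra norm
\[
\|f\|_*=\|f\|_{L^\infty}+\sup_{0<|x-x'|\le m(x)}m(x)^{1/2}\frac{|f(x)-f(x')|}{|x-x'|^{1/2}} .
\]

\begin{lemma}\label{resp}
If $c_*$ is small, there is an absolute constant $C$ such that for every odd $p$,
\[
\|\p_x\cK p\|_*\le C\Big(\|p\|_*+\sup_x\frac1{m(x)}\int_{|x|}^\pi|p|\Big).
\]
\end{lemma}
\pf Normalize the bracket to be one. The harmonic conjugate $P$ of $\chi$ is single valued and has zero total flux through the lower boundary. It may be taken to vanish on the upper boundary, and then it equals $p_0\pm\int_{|x|}^\pi p$ on the lower one, with $p_0$ constant. Write $P=P_1+p_0P_2$ accordingly.

The function $\bar P=2m-(y-\bar\Phi)^2/m$ lies between $m$ and $2m$ in $\mathcal O$, and
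\[
m\Delta\bar P\le-2+C(m+|m'|+m|m''|)<0 .
\]
The maximum principle gives $|P_1|\le2m$. We rescale balls of radius comparable to $m(x)$ to unit size. The rescaled boundaries are uniformly $C^2$, so the boundary Schauder estimate bounds $\na P_1$ on the lower boundary in $\|\cdot\|_*$. In particular the flux of $P_1$ is bounded. The flux of $P_2$ is its Dirichlet integral, which is at least $\int_\T dx/m\ge c/\ell$. Hence $|p_0|\le C\ell$ and $|P|\le Cm$. The same Schauder estimate now applies to $P$. Its conormal derivative on the lower boundary is $\pm\p_x\cK p$. \qed

\begin{lemma}\label{reduced}
If $\kappa$ is a small absolute constant, there is an odd solution $f^0$ of \eqref{red} on $[0,1-10h]$ with
\[
g=g^0\triangleq g_0+\eta^0,\qquad\eta^0=-\int_0^t\p_xf^0dt',\qquad|f^0|\le\frac1{100},\qquad|\eta^0|\le\frac h{10}.
\]
The functions $f^0$ and $\eta^0/h$ are tame. In particular $g^0\ge\tau/4$, $\|g^0\|_{C^2}\lesssim1$, and $g^0$ satisfies \eqref{rel}.
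\end{lemma}
\pf Let $\lambda=\tau/h\ge10$ and $A=\tau/g_0\le C\lambda/(\lambda+V)$. We claim that, with absolute constants,
\begin{equation}\label{A}
\|A\|_*+\|A^3\|_*\le C\lambda^{1/2},\qquad\int_{|x|}^\pi A^3\le C\lambda^{1/2}m(x).
\end{equation}
On $\{\xi\le0\}$ we have $V\ge\ell\Lambda/2$. The integral is therefore at most $C\xi_++C\min(1,\lambda/(\ell\Lambda))$. This proves the second bound once $\Lambda\ge\ell^{-3}$.

For the first bound it suffices to show $m|\p_xA|\le C\lambda$, since $A\le3$. The contributions of $\tau\cos x$ and $\bar\Phi-\Phi_\mu$ are bounded. The function $\Phi'$ is supported in $\{\xi\le0\}$, and there $A|\Phi'|/g_0\lesssim\lambda h^{-\ve}/\Lambda=o(\lambda)$. Finally $|V'|\le C(1+V)^2/\ell$, and $m\le C\ell$ on the support of $V$. So $hV$ contributes at most $C\lambda(1+V)^2/(\lambda+V)^2$. This proves \eqref{A}.

Consider odd $f$ with $\sup_t\lambda^{3/2}\|\p_xf\|_*\le c_1$, where $c_1$ is small and absolute. Then $\eta=-\int_0^t\p_xf$ satisfies $\|\eta\|_*\le2c_1h\lambda^{-1/2}$, and $\|A\eta/\tau\|_*\le Cc_1$. We have
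\[
\frac{\sin x+f}{(g_0+\eta)^3}=\tau^{-3}A^3\,\frac{\sin x+f}{(1+A\eta/\tau)^3},\qquad
\int_0^t\mu\tau^{-3}\lambda^{1/2}dt'\le\kappa\lambda^{-3/2}.
\]
By \eqref{A} and Lemma \ref{resp}, the time integral of the right side of \eqref{red} defines a map on this ball whose size and Lipschitz constant are at most $C\kappa$. Its fixed point is $f^0$.

For tameness we use the norm $\sup_t\lambda^{3/2}\|f\|_{C^{3/2}}$, with no parity condition. The map is holomorphic and bounded on a ball about $f^0$ of radius independent of $\mu$. If $\tilde f$ solves the linearized fixed point equation with a source of norm one, then
\[
\|\tilde f\|_{C^{3/2}}\lesssim\lambda^{-3/2}+\int_0^t\mu\tau^{-3}\lambda^{1/2}\big(\|\tilde f\|_{C^{3/2}}+h^{-1}\|\tilde\eta\|_{C^{1/2}}\big)dt',\qquad\tilde\eta=-\int_0^t\p_x\tilde f .
\]
Gronwall's inequality bounds the norm of $\tilde f$ independently of $\mu$. By \eqref{rel} and the tameness of $\cK$, a complex translation changes the map by at most $\Lambda^C|\alpha|$. The holomorphic implicit function theorem gives the claim. \qed

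\subsection{Linear Estimates}
We look for a stream function which is odd in $x$ and in $y$, and we work in $0<y<\pi$. A \emph{mesh} is a change of variable $y=Y(t,x,z)$ with $-2h\le z\le2n$. The liquid will occupy
\[
\Sigma=\T\times\bigcup_{i=0}^{n-1}(2i,2i+1),
\]
and $\{z<0\}$ is the \emph{gap}. From now on $\na=(\p_x,\p_z)$ for functions of $(x,z)$, and $\ip{\cdot,\cdot}$ is the bilinear pairing in $dx\,dz$. The physical gradient and the weighted Hessian are
\[
D_Y=(\p_x-Y_xY_z^{-1}\p_z,\ Y_z^{-1}\p_z),\qquad\Hs_Y\theta=(\mu Y_z)^{1/2}D_Y^2\theta .
\]

Fix a smooth $R(x,z)\le1/5$, even and analytic in $x$, with $R_z>0$, $R(x,i)=m_i(x)$, and $R=z$ for $z\le0$. Fix a smooth nondecreasing $\chi_1(z)$ which vanishes for $z\le2n-1$ and has $\chi_1(2n)=1$, $\chi_1'(2n)>0$. Fix a smooth nonincreasing $\gamma$ with $\gamma(-2)=1$ and $\gamma=0$ on $[-1,0]$. To a gap width $g\ge2h$ we associate the mesh
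\[
Y^g=\begin{cases}(1-\chi_1)(g+R)+\pi\chi_1,&z\ge0,\\ g-d,\quad d=|z|\,(g/2h)^{\gamma(z/h)},&z\le0.\end{cases}
\]
It is smooth in $z$ and nondegenerate, uniformly in $\mu$, on $\{z\ge-h\}$. Unless otherwise indicated, $D=(D_1,D_2)$, $\Hs$, $d$ and $J=Y_z$ refer to $Y^{g^0}$. Let
\[
\cV=\Big\{\theta\in H^2:\ \theta=0\text{ at }z=-2h\text{ and }z=2n,\ \int_\T\theta(x,0)dx=0\Big\}.
\]
With $Q(X)=(3X-X^3)/2$, let $\Psi=Q(1-d/g^0)\sin x$ in the gap and $\Psi=(1-\chi_1)\sin x$ elsewhere.

We seek $\psi=\Psi+\phi$ with $\phi\in\cV$, together with a mesh satisfying
\begin{equation}\label{kin}
Y=Y^{g_0}+\zeta\ \text{ in }\Sigma,\qquad\zeta=-\int_0^t\p_x\phi\,dt' .
\end{equation}
Then $Y_t=-\p_x\psi$ in $\Sigma$. This says that the curves $z={\rm const}$ in $\Sigma$ move with the velocity $D_Y^\perp\psi=(0,-\cos x)+w$, where $w=D_Y^\perp\phi$. The material derivative in $\Sigma$ is thus $\p_t+w_1\p_x$. Define the matrix $\mathsf A$ by
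\[
\mathsf A\na\theta=Y_zD_Y^\perp\theta=(\theta_z,\,Y_x\theta_z-Y_z\theta_x).
\]
The momentum equation, tested with $D_Y^\perp\theta$ for $\theta\in\cV$, becomes
\begin{equation}\label{exact}
\p_t\ip{M\na\phi,\na\theta}_\Sigma+\ip{N,\na\theta}_\Sigma+\ip{\Hs_Y\psi,\Hs_Y\theta}=0,
\end{equation}
where
\[
M=\mathsf A^T\mathsf A/Y_z,\qquad N=-\mathsf A_t^Tw+\mathsf A^T\big(w_1\p_xw+(0,w_1\sin x)\big).
\]
Let $M_0$ and $B\na\phi$ be the values of $M$ and $N$ for $Y=Y^{g_0}$, with $w_1\p_xw$ omitted. The matrices $M_0$, $B$ and their time derivatives are tame and bounded in $C^4$, and $M_0$ is uniformly positive. The linear problem is
\begin{equation}\label{lin}
\p_t\ip{M_0\na\phi+G,\na\theta}_\Sigma+\ip{B\na\phi,\na\theta}_\Sigma+\ip{\Hs\phi,\Hs\theta}+\ip{F,\D\theta}=0\qquad(\theta\in\cV),
\end{equation}
with the first bracket vanishing at $t=0$. Here
\[
\D\theta=(\Hs\theta,\ \varpi J^{1/2}D_2\theta),\qquad
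\varpi=\begin{cases}\sqrt\mu/(h+d)&\text{in the gap},\\ \tau^{-1/2}&\text{in }\Sigma,\\ \sqrt\mu&\text{elsewhere}.\end{cases}
\]
We write $\Hs=\Pi\D$ and $\sigma=\sqrt\mu\,\tau^{-3/2}$, and we use the spatial norms
\begin{gather*}
|f|_\cE=\tau^{1/2}\|\na f\|_{L^2(\Sigma)}+h^{-1}\|f\|_{L^2(\Sigma)},\\
|\phi|_\cX=\sigma^{-1}\big(\|\D\phi\|+\tau^{-1/2}\|\na\phi\|_{L^2(\Sigma)}\big),\qquad
|(F,G)|_\cY=\sigma^{-1}\|F\|+|\tau G|_\cE .
\end{gather*}
When we speak of Fourier modes, $s$-derivatives or tameness in $\cX$, we identify $\phi$ with the pair $(\D\phi,\na\phi|_\Sigma)$. All three norms are then translation invariant. Note that $|\tau\na\phi|_\cE\lesssim|\phi|_\cX$.

\begin{lemma}\label{mesh}
(a) We have $\|\D\theta\|\lesssim\|\Hs\theta\|+\tau^{-1/2}\|\na\theta\|_{L^2(\Sigma)}$.

(b) Every $\theta\in H^2(\Sigma)$ with zero mean on $z=0$ extends to an element of $\cV$ with
\[
\|D^2\theta\|_{L^2(J\,dx\,dz)}\lesssim\|\theta\|_{H^2(\Sigma)}+\tau^{-3/2}\|\theta\|_{H^1(\Sigma)}.
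\]

(c) There are functions $\mathsf P_1,\mathsf P_2$, analytic near $0$, with $\mathsf P_1(0)=I$, such that for $Y=Y^{g^0}+\upsilon$,
\begin{equation}\label{pert}
\Hs_Y\theta=\mathsf P_1(D\upsilon)\Hs\theta+(\mu J)^{1/2}\big(\mathsf P_2(D\upsilon)D^2\upsilon\big)D_2\theta .
\end{equation}
If $Y=Y^{g^0+\omega}$, then $\Hs_Y=(\Pi+\Es(\omega))\D$. The matrix $\Es(\omega)$ is a holomorphic function of $(\omega/g^0,\omega_x,\omega_{xx})$ on a polydisc of radius $\Lambda^{-C}$. It vanishes at the origin and is tame in $L^\infty$, uniformly on the polydisc.
\end{lemma}
\pf (a) On each vertical line, Hardy's inequality and the trace inequality give
\[
\int_{\rm gap}\frac{|D_2\theta|^2}{(h+d)^2}dy\lesssim\int_{\rm gap}|D_2^2\theta|^2dy+\frac{|D_2\theta(x,0)|^2}h
\lesssim\int|D_2^2\theta|^2dy+h^{-2}\int_0^1|\theta_z|^2dz .
\]
Since $\mu h^{-2}=\kappa\le\tau^{-1}$, this treats the gap. In the other vacuum layers we use Poincar\'e's inequality.

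(b) Use a $C^1$ reflection across each face. In the gap, reflect in the variable $d$ and cut off at $d=\tau/8$.

(c) Formula \eqref{pert} follows from $D_Y=D-(1+D_2\upsilon)^{-1}(D\upsilon)D_2$ and $Y_z=J(1+D_2\upsilon)$. For $Y=Y^{g^0+\omega}$ only the region $z\le-h$, where $d\ge h$, needs comment. There
\[
\upsilon=\omega-d\big((1+\omega/g^0)^\gamma-1\big),\qquad J=\frac{jd}h,\qquad j=\frac h{|z|}-\gamma'\log\frac{g^0}{2h}\in[1/2,CL].
\]
We have $Dd=(g^0_x,-1)$ and $D(z/h)=(-Y^{g^0}_x,1)/(jd)$, with $Y^{g^0}_x=g^0_x(1-\gamma d/g^0)$. Consequently
\[
|D\upsilon|+(h+d)|D^2\upsilon|\lesssim L^C\big(|\omega|/g^0+|\omega_x|+|\omega_{xx}|\big).
\]
The same formulas and bounds hold after complex translation, by \eqref{rel}. They also hold after applying $\p_s$ to the coefficients, since $|\p_sg^0|\preceq g^0$. \qed

The same computation shows that $\sigma^{-1}\D\Psi$ is tame in $L^2$.

\begin{lemma}\label{S}
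Problem \eqref{lin} has a unique solution $\phi=S(F,G)$, and $S:\cY\to\cX$ is tame.
\end{lemma}
\pf At each time solve the Neumann problem $\ip{M_0\na\chi,\na\theta}_\Sigma=\ip{G,\na\theta}_\Sigma$, and extend $\chi$ by Lemma \ref{mesh}(b). Since $\sqrt\mu\le\tau$, we get $|\chi|_\cX\lesssim|\tau G|_\cE$. The function $\hat\phi=\phi+\chi$ solves a problem without $G$. After elimination of its values in the vacuum by the Lax-Milgram theorem, this is a standard parabolic variational problem. With $\mathsf f=\sigma|(F,G)|_\cY$, its energy estimate is
\begin{equation}\label{en}
\sup_{t'\le t}\|\na\hat\phi\|_{L^2(\Sigma)}^2+\int_0^t\|\Hs\hat\phi\|^2\lesssim\int_0^t\mathsf f\,\sigma|\hat\phi|_\cX .
\end{equation}
By Lemma \ref{mesh}(a), $\int_0^t\sigma^2|\hat\phi|_\cX^2$ is $\lesssim L$ times the left side. Hence
\[
\int_0^t\sigma^2|\phi|_\cX^2dt'\lesssim L^2\int_0^t\sigma^2|(F,G)|_\cY^2dt' .
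\]
Now $\sigma^2dt=\mu t\tau^{-2}ds$, and the logarithmic $s$-derivative of this weight lies in $[1,2]$. Summing a geometric series, we obtain the required bound in $L^2$ of unit $s$-intervals.

Next multiply \eqref{lin} by $t\tau$ and differentiate in $s$, using backward difference quotients. By Lemma \ref{mesh}(c), the derivative of $\D$ is $\D$ multiplied on the left by a matrix of size $\preceq1$. So $\p_s\phi$ solves \eqref{lin} with data controlled by $\phi$, $F$, $G$, $\p_sF$ and $\p_sG$. Here a term such as $\ip{(\p_sB)\na\phi,\na\theta}_\Sigma$ is moved into $G$ by integration in time. Thus $S$ has norm $\preceq1$.

A complex translation replaces $\D$ by $(I+O(\Lambda^C|\alpha|))\D$, by \eqref{rel} and \eqref{pert}. It changes $M_0$ and $B$ by $O(\Lambda^C|\alpha|)$ in $C^1$. We move these changes into $(F,G)$ and sum a Neumann series. \qed

Let $\omega=P_K\omega$ be a function of $(t,x)$ with $[\omega/h]\le K^{-1}$, the spatial norm being $L^2(\T)$. Let $\phi[\omega]$ solve \eqref{lin} with $G=0$ and with the last two terms replaced by
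\[
\ip{\Hs_{Y^g}(\Psi+\phi),\Hs_{Y^g}\theta},\qquad g=g^0+\omega .
\]
Since $\Es(\omega)\preceq K^{-1/2}$, Lemma \ref{S} and a Neumann series show that $\phi[\omega]$ is holomorphic in $\omega$ and that $[\phi[\omega]]\preceq1$ in $\cX$. The function $\phi^0\triangleq\phi[0]$ is tame. If $\Es_1(\omega)$ is the linear part of $\Es(\omega)$, the derivative of $\phi[\omega]$ at $0$ is $S(F_1\omega,0)$, where
\[
F_1\omega=\big(\Es_1(\omega)^T\Pi+\Pi^T\Es_1(\omega)\big)\D(\Psi+\phi^0).
\]
Let $f[\omega]$ solve the linear equation \eqref{red} for the same $g$, so that $f[0]=f^0$. The next lemma justifies the reduced model.

\begin{lemma}\label{lub}
There is $c_2>0$, independent of small $\delta$ and $\ve$, such that for real $\omega$ as above,
\[
\big\|\phi[\omega](t,\cdot,0)-f[\omega](t)\big\|\le\mu^{c_2}h/\tau .
\]
\end{lemma}
\pf Write $\phi=\phi[\omega]$, $\psi=\Psi+\phi$ and $\varphi=\phi|_{z=0}$. We use the physical coordinates of $Y^g$. At each time,
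\begin{equation}\label{crude}
\|D^2\psi\|\preceq\tau^{-3/2},\qquad\|\na\phi\|_{L^2(\Sigma)}+\|\varphi\|_{H^{1/2}}\preceq h/\tau,\qquad\|\phi_z(\cdot,0)\|\preceq\mu^{1/8}/\tau ,
\end{equation}
where the last bound follows from the first two and the trace inequality.

Let $\mathsf n(t)$ be the supremum of $|\ip{M_0\na\phi,\na\theta}_\Sigma|$ over $\|\theta\|_{H^2(\Sigma)}\le1$. Solving a Neumann problem, we see that $|\ip{\na\phi,X}_\Sigma|\lesssim\mathsf n\|X\|_{H^1}$ for every vector field $X$. The equation and Lemma \ref{mesh}(b) give $\mathsf n\lesssim\int_0^t(\mathsf n+\Lambda^C\mu\tau^{-3})$. Hence
\begin{equation}\label{weak}
\mathsf n\preceq\mu\tau^{-2}.
\end{equation}

For $k\ne0$, let $\theta$ be the harmonic function on $\mathcal O$ which defines $\theta_0=\cK e^{ikx}$, written in the coordinates of $Y^{g_0}$ at $\tau=0$. Put $\theta=0$ on the other strips. Then $\|\theta\|_{C^3}\lesssim|k|^C$. Since $M_0(t)-M_0(1)=O(\tau)$ in $C^1$, \eqref{weak} gives
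\[
\ip{M_0\na\phi,\na\theta}_\Sigma=\int\varphi e^{ikx}dx+O(\Lambda^C|k|^C\mu/\tau),\qquad|\ip{B\na\phi,\na\theta}_\Sigma|\preceq|k|^C\mu\tau^{-2}.
\]
Extend $\theta$ to the upper vacuum layers by reflection, and to the gap by
\[
\theta=\theta_0\,Q(y/g)+\theta_z(x,0)\,y(y-g)/g .
\]
As $|g_x|\le Kg$ and $|g_{xx}|\lesssim1$, the Hessian in the gap consists of the entry $\theta_{yy}=-3\theta_0y/g^3$ and an error $O((K|k|)^C/g)$. Moreover
\begin{equation}\label{flux}
-\int_0^gy\,\psi_{yy}\,dy=\sin x+\varphi-g\,\psi_y|_{y=g}.
\end{equation}
Together with \eqref{crude} this yields
\[
\ip{\Hs_{Y^g}\psi,\Hs_{Y^g}\theta}=3\mu\int\frac{\sin x+\varphi}{g^3}\,\theta_0\,dx+O\big((K|k|)^C(\mu\tau^{-2}+\mu^{9/8}\tau^{-3})\big).
\]
Integrate the equation in time and use the symmetry of $\cK$. The mean-zero function
\[
\mathsf r=\varphi+3\mu\int_0^t\cK\big((\sin x+\varphi)/g^3\big)dt'
\]
then has Fourier coefficients $O((K|k|)^C\mu^{1/8}h/\tau)$. Also $\|\mathsf r\|_{H^{1/2}}\preceq h/\tau$. Splitting the frequencies at a small absolute power of $1/\mu$, we obtain $\|\mathsf r\|\le\mu^{2c_2}h/\tau$. Since $\int\mu\tau^{-3}dt\le\kappa$, Gronwall's inequality completes the proof. \qed

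For $\phi\in\cV$ put $\eta(\phi)=-\int_0^t\p_x\phi|_{z=0}\,dt'$. Define the feedback operator by
\[
\cT\omega=P_K\,\eta\big(S(F_1\omega,0)\big).
\]

\begin{lemma}\label{feed}
If $\delta$ is small, then $\W{P_K(\eta(\phi^0)-\eta^0)/h}\le\mu^{c_2/5}$, and $\W{(I-\cT)^{-1}\omega}\preceq\W\omega$ for $\omega=P_K\omega$.
\end{lemma}
\pf The map
\[
\Theta(\omega)=P_K\eta(\phi[\omega])+P_K\int_0^t\p_xf[\omega]\,dt'
\]
is holomorphic and satisfies $[\Theta/h]\le K^C$ on the complex ball $[\omega/h]\le K^{-1}$. By Lemma \ref{lub}, $[\Theta/h]\le K^C\mu^{c_2}$ on the real ball. Taylor's formula shows that $\Theta'(0)$ has norm at most $K^C\mu^{c_2/2}$. Both $\Theta(0)/h$ and $\Theta'(0)$ are tame after division by $K^C$. By Lemma \ref{wien}(a), their norms with respect to $\W\cdot$ are at most $\mu^{c_2/5}$. This proves the first assertion.

We have $\Theta'(0)=\cT-\cT_0$, where $\cT_0\omega=-P_K\int_0^t\p_x\tilde f$ and
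\[
\p_t\tilde f=-3\mu\,\cK\Big(\frac{\tilde f}{(g^0)^3}-\frac{3(\sin x+f^0)\,\omega}{(g^0)^4}\Big),\qquad\tilde f|_{t=0}=0 .
\]
Gronwall's inequality gives $\|\tilde f\|_{H^1}\lesssim\mu\tau^{-3}\sup_{t'\le t}\|\omega\|$. Therefore
\[
\|\p_s\cT_0\omega\|\lesssim t\,(h/\tau)^2\sup_{t'\le t}\|\omega\| .
\]
The coefficient is bounded and integrable in $s$, uniformly in $\mu$. So $(I-\cT_0)^{-1}$ has norm $\lesssim1$. The operator $\cT_0$ is tame, with no loss of powers of $K$, because $\cK$, $f^0$ and $\tau/g^0$ are tame. Hence $(I-\cT_0)^{-1}$ is tame. Lemma \ref{wien}(a) and a Neumann series in $\Theta'(0)$ give the second assertion. \qed

\subsection{Nonlinear Estimates}
\begin{lemma}\label{nonlin}
There are a real function $\phi$, odd in $x$, and a mesh $Y$, even in $x$, which satisfy \eqref{kin} and \eqref{exact} on $(0,1-10h]$, with
\begin{equation}\label{close}
\W{\phi-\phi^0}_\cX\preceq\mu^{\delta/4},\qquad\big|Y|_{z=0}-g^0\big|\le h/10 .
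\end{equation}
\end{lemma}
\pf We find the data $(F,G)$ of \eqref{lin} as a fixed point in the complex ball $\W{(F,G)}_\cY\le\mu^{\delta/4}$. In Steps 1--4, a statement such as ``$f\preceq\tau^{-1/2}$ in $L^2_z$'' means $\W{\tau^{1/2}f}\preceq1$ for that spatial norm. Tame coefficients are handled by Lemma \ref{wien}(a).

{\it Step 1: the unknowns.} For a single Fourier mode, the one-dimensional Sobolev inequality gives
\begin{equation}\label{alg}
\|f\|_{L_z^\infty}\lesssim\mu^{1/8}|f|_\cE,\qquad\text{and hence}\qquad\W{fg}_\cE\lesssim\mu^{1/8}\W f_\cE\W g_\cE .
\end{equation}
Let $\zeta$ be as in \eqref{kin}. Then $\na\zeta=-\int t\,\p_x(\tau\na\phi)\,ds$. On each face $|\zeta_k|\lesssim|k|^{-1/2}\|(\na\zeta)_k\|_{L_z^2}$ for $k\ne0$, and $\zeta_0=0$. Lemma \ref{wien}(c) therefore gives, for $0\le i\le2n-1$,
\begin{equation}\label{zeta}
\W{\na\zeta}_\cE+h^{-1}\W{\zeta|_{z=i}}+h^{-1}K^{1/2}\W{(I-P_K)\zeta|_{z=i}}\preceq\W\phi_\cX .
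\end{equation}
Given $(F,G)$, define $\omega$ and $\phi$ by
\[
\phi=\phi^0+S(F_1\omega+F,\,G),\qquad\omega=P_K(\eta(\phi)-\eta^0).
\]
Equivalently, $(I-\cT)\omega=P_K(\eta(\phi^0)-\eta^0)+P_K\eta(S(F,G))$. Since $hK^2\le1$, we have $\W{\sigma^{-1}F_1\omega}\preceq\W{\omega/h}$. By Lemma \ref{feed} and \eqref{zeta},
\begin{equation}\label{om}
\W{\omega/h}+\W{\phi-\phi^0}_\cX\preceq\mu^{\delta/4},\qquad\W\phi_\cX\preceq1 .
\end{equation}

{\it Step 2: the mesh.} In $\Sigma$ put $\upsilon=\zeta-\eta^0-\omega$, so that $Y=Y^{g^0+\omega}+\upsilon$ satisfies \eqref{kin}. By \eqref{alg} and \eqref{zeta}, in $\Sigma$ we have
\[
\na\upsilon\preceq\mu^{1/8}\ \text{ in }L_z^\infty,\qquad\na^2\upsilon\preceq\tau^{-1/2}\ \text{ in }L_z^2 .
\]
Let $\upsilon_i=P_K\upsilon|_{z=i}$. Then $\upsilon_i\preceq h$ and $\upsilon|_{z=i}-\upsilon_i\preceq hK^{-1/2}$. The choice of $\omega$ gives $\upsilon_0=0$.

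Let $\chi_2$ be a cutoff supported in $(-1/4,1/4)$ and equal to $1$ near $0$. In the vacuum next to $z=i$ define
\[
\upsilon(i+z)=\chi_2(z)\,\upsilon_i+\chi_2(z/b)\big(4\upsilon(i-z/2)-3\upsilon(i-z)-\upsilon_i\big),
\]
and let $\upsilon=0$ in the rest of the vacuum. Put $Y=Y^{g^0+\omega}+\upsilon$ everywhere. The first term is absent in the gap, and its derivatives up to order two are $\preceq hK^2$ in $L_z^\infty$. Denote the remaining part of $\upsilon$, including its values in $\Sigma$, by $\upsilon^\sharp$. It is supported in the $b$-neighborhood $\Sigma_b$ of $\Sigma$. On $\Sigma_b\setminus\Sigma$ the last bracket is $\preceq hK^{-1/2}+b\mu^{1/8}\lesssim b\mu^{2\delta}$. Hence, layer by layer,
\begin{equation}\label{ups}
\na\upsilon^\sharp\preceq\mu^{2\delta}\ \text{ in }L_z^\infty,\qquad\na^2\upsilon^\sharp\preceq\tau^{-1/2}+\mu^{2\delta}b^{-1/2}\ \text{ in }L_z^2 .
\end{equation}

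{\it Step 3: the viscous term.} At a point of $\Sigma_b$, write $\theta_z$ as its average over a nearby vertical interval of length $b$ in $\Sigma$, plus an integral of $\theta_{zz}$. This expresses $\sqrt\mu\,\theta_z$ as a tame linear operator in $z$ applied to $\D\theta$, and
\[
\sqrt\mu\,\|\theta_z\|_{L_z^\infty(\Sigma_b)}\lesssim\varrho\,\|\D\theta\|_{L_z^2},\qquad\varrho=b^{1/2}+(\mu\tau/b)^{1/2}.
\]
Since $h\le\tau\le1$,
\[
\varrho\,\big(\tau^{-1/2}+\mu^{2\delta}b^{-1/2}\big)\lesssim(b/h)^{1/2}+(\mu/b)^{1/2}+\mu^{2\delta}\sqrt\mu/b\lesssim\mu^{\delta/2}.
\]
We insert this, \eqref{om} and \eqref{ups} into \eqref{pert}, and obtain
\[
\Hs_Y=(\Pi+\Es_Y)\D,\qquad\Es_Y-\Es_1(\omega)\preceq\mu^{\delta/2},\qquad\Es_1(\omega)\preceq\mu^{\delta/4},
\]
in the operator norm on $L_z^2$. Consequently
\[
\tilde F\triangleq\big((\Pi+\Es_Y)^T(\Pi+\Es_Y)-\Pi^T\Pi\big)\D(\Psi+\phi)-F_1\omega
\quad\text{satisfies}\quad\W{\sigma^{-1}\tilde F}\preceq\mu^{\delta/2}.
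\]

{\it Step 4: the inertial terms.} Set
\[
\tilde G=(M-M_0)\na\phi+\int_0^t(N-B\na\phi)\,dt' .
\]
In $\Sigma$, the quantities $\mathsf A$, $M$ and $1/Y_z$ are power series in $\na\zeta$ with tame coefficients. They converge by \eqref{alg}. In particular $\tau w$ and $M-M_0$ are $\preceq1$ in $\cE$. Since $\p_t\na\zeta=-\p_x\na\phi$, the difference $N-B\na\phi$ is a sum of terms $\tau^{-2}f_1\p_xf_2$ and $\tau^{-1}f_1f_2$ with $f_1,f_2\preceq1$ in $\cE$. As $dt=t\tau\,ds$, \eqref{alg} and Lemma \ref{wien}(c) give $\W{\tau\tilde G}_\cE\preceq\mu^{1/8}$.

{\it Step 5: the fixed point.} The map $(F,G)\mapsto(\tilde F,\tilde G)$ is holomorphic. It sends the ball of radius $\mu^{\delta/4}$ into the ball of radius $\Lambda^C\mu^{\delta/2}$. If $\ve$ is small compared with $\delta$, Cauchy's estimate makes it a contraction on the half ball. At the fixed point, \eqref{lin} and the equation of $\phi^0$ add up to \eqref{exact}. All operations respect complex conjugation and the reflection $x\mapsto-x$, which gives reality and parity. Finally, \eqref{close} follows from \eqref{om} and $\upsilon|_{z=0}\preceq hK^{-1/2}$. \qed

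\section{Proof of Theorem \ref{thm}}
We first state the outcome of Section 3 for one configuration. The point is that $c_0$ does not depend on it.

\begin{proposition}\label{prop}
There are absolute constants $c_0,C_1>0$ with the following property. Given a configuration, let $\mu$ be sufficiently small, and let $0\le\rho_0\le1$ satisfy $\|\rho_0-1_{\Omega_\mu}\|_{L^1}\le\exp(-\mu^{-C_1})$. Then every weak solution with data $(\rho_0,u_0)$ satisfies
\[
\mu\int_{1-20h}^{1-10h}\|\na u\|^2dt\ge c_0 .
\]
\end{proposition}
\pf Take $\phi$ and $Y$ from Lemma \ref{nonlin}. Write $\psi=\Psi+\phi$ in the variables $(x,y)$, extend it oddly in $y$, and put $\bar u=\na^\perp\psi$. Let $\bar\rho$ be the indicator of the image of $\Sigma$ and its reflection. By \eqref{kin}, $\bar\rho$ is transported by $\bar u$. By \eqref{exact},
\[
\int\bar\rho\,\dot{\bar u}\cdot v+\mu\int\na\bar u:\na v=0
\]
for a.e. $t$ and all $v=\na^\perp\theta$ with $\theta$ odd in both variables. Averaging over the two reflections extends this to all divergence-free $v$. So $(\bar\rho,\bar u)$ solves the equations \eqref{NS}.

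Next we verify \eqref{Gam} with $\Gamma=\mu^{-C}$. All bounds in this paragraph are of that size. The mesh is bi-Lipschitz, and $\W\cdot$ controls any fixed number of $x$-derivatives. Let $\mathcal A$ be the algebra of functions with $f,f_x\in L_x^\infty H_z^1$. It multiplies $H^1$, since $H^1\subset L_x^2L_z^\infty$. Let $\tilde u$ denote $\bar u$ in mesh coordinates. Then $\tilde u$, $\p_x\tilde u$, $Y_x$ and $Y_t$ are bounded in $\mathcal A$, where for $Y_t$ we use $\zeta_t=-\phi_x$. Also $\p_s\tilde u$ is bounded in $L^2(s-1,s;\mathcal A)$. We have
\[
\dot{\bar u}=\p_t\tilde u+\tilde u_1\p_x\tilde u+(\tilde u_2-Y_t-\tilde u_1Y_x)\,\p_y\bar u ,
\]
and the last term vanishes in the liquid. The Stokes estimate $\mu\|\na\bar u\|_{W^{1,4}}\le C\|\bar\rho\dot{\bar u}\|_{L^4}$ therefore gives
\[
\int_{t/2}^t\big(\|\na\bar u\|_{W^{1,4}}^2+\|\dot{\bar u}\|_{\mathcal M}^2\big)dt'\le\mu^{-C}/t .
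\]
Since $\|\na\bar u\|_{L^\infty}\le C\|\na\bar u\|^{1/3}\|\na\bar u\|_{W^{1,4}}^{2/3}$, summation over dyadic intervals bounds the integral in \eqref{Gam}. Finally $\|G\|\le\mu^{-C}t$ by the formula for $\tilde G$. So \eqref{en} gives $\|w\|_{L^2(\Sigma)}\le\mu^{-C}\sqrt t$. For $t\le1/4$ we have $w=\bar u-u_0$ in the liquid, and \eqref{Gam} follows.

By Lemma \ref{app}, $\|\rho_0-\bar\rho(0)\|_{L^1}\le2\exp(-\mu^{-C_1})$. If $C_1$ is a large absolute constant, Lemma \ref{stab} shows that
\begin{equation}\label{diff}
\mu\int_{1/2}^{1-10h}\|\na(u-\bar u)\|^2dt\le\mu .
\end{equation}

Let $10h\le\tau\le20h$ and $1/8\le x\le1/4$. Here $\Phi_\mu=0$, so the gap width $g=Y|_{z=0}$ is at most $2\tau$. By \eqref{close}, Lemma \ref{lub} and the trace bounds used in \eqref{crude}, the right side of \eqref{flux} equals $\sin x+f^0+o(1)$ in $L^2$. Moreover $\sin x+f^0\ge1/10$. The Cauchy-Schwarz inequality in \eqref{flux} gives $\|\na\bar u\|^2\ge c\tau^{-3}$ with $c$ absolute. Hence
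\[
\mu\int_{1-20h}^{1-10h}\|\na\bar u\|^2dt\ge c'\mu h^{-2}=c'\kappa .
\]
Together with \eqref{diff}, this proves the proposition. \qed

We now construct $\Omega$. Let $\ell_j=2^{-j}/100$, $a_1=1/2$ and $\cos a_{j+1}=\cos a_j+\ell_j$, so that $a_j\in[2/5,1/2]$. Let $m^{(j)}$ be the function \eqref{m} for $(a_j,\ell_j)$. Then $m^{(j+1)}<m^{(j)}$.

The first configuration has parameters $a_1,\ell_1,\Phi_1$ and the single function $m^{(1)}$. Given the $j$-th configuration, choose $\mu_j$ so small that Proposition \ref{prop} applies and $\|hV\|_{C^3}<2^{-j}/10$. Let $\Omega_j$ be the corresponding set \eqref{Om}, and put $\ve_j=\exp(-\mu_j^{-C_1})$.

For the next configuration take $\Phi_{j+1}=\Phi_j+hV$. By \eqref{V}, this function belongs to $\mathcal G$, is nondecreasing on $[0,\pi]$, and vanishes on $[0,a_{j+1}]$. Replace the first interval $(0,m^{(j)})$ by the two intervals
\[
(0,m^{(j+1)})\quad\text{and}\quad(m^{(j+1)}+\iota_j,\,m^{(j)}),
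\]
where $\iota_j>0$ is constant, and keep the others. We choose first $\iota_j$ and then $\mu_{j+1}$ so small that, in addition,
\[
|\Omega_{j+1}\triangle\Omega_j|\le\ve_j/2,\qquad\ve_{j+1}\le\ve_j/2 .
\]
Then $\Phi_j\to\Phi_\infty$ in $C^3$ and $m^{(j)}\to m^{(\infty)}$ uniformly. The indicators of $\Omega_j$ converge in $L^1$ to that of the open set
\[
\Omega=\Big\{|y|-\cos x-\Phi_\infty\in(0,m^{(\infty)})\cup\bigcup_{j\ge1}\big(m^{(j+1)}+\iota_j,\,m^{(j)}\big)\Big\},
\]
and $|\Omega\triangle\Omega_j|\le\ve_j$ for every $j$. Proposition \ref{prop} gives \eqref{main} with $C_0=20\kappa^{-1/2}$.

It remains to prove \eqref{before}. Let $U$ be given by \eqref{u0}, with $\chi_0$ replaced by a smooth odd function equal to $1$ on $[(1-T)/4,3]$. Then $U=u_0$ on $\Omega$. For $t\le T$, the image of $\Omega$ under the flow of $U$ stays in the region where $U=(0,\mp\cos x)$, and there $U\cdot\na U=0$. Let $\vartheta$ be ${\rm dist}(\cdot,\Omega)$ transported by $U$, so that $|U\cdot\na U|\le C(T)\vartheta$. Put $v=u-U$ and $Z=\int\rho(|v|^2+\vartheta^2)$. Testing \eqref{NS} with $U$, $|U|^2$ and $\vartheta^2$, and using the energy inequality, we obtain
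\[
Z(t)+\mu\int_0^t\|\na v\|^2dt'\le C(T)\int_0^t(Z+\mu)\,dt' .
\]
Gronwall's inequality gives \eqref{before}. This proves Theorem \ref{thm}. \qed

\begin{thebibliography}{99}\small
\bibitem{A} S. Angenent, Nonlinear analytic semiflows, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990).
\bibitem{B} Anomalous dissipation in a boundary-driven incompressible fluid, preprint, arXiv:2612.20071.
\bibitem{AKM} S. N. Antontsev, A. V. Kazhikhov, V. N. Monakhov, Boundary Value Problems in Mechanics of Nonhomogeneous Fluids, North-Holland, 1990.
\bibitem{AV} S. Armstrong, V. Vicol, Anomalous diffusion by fractal homogenization, Ann. PDE 11 (2025).
\bibitem{Br} Y. Brenier, Homogeneous hydrostatic flows with convex velocity profiles, Nonlinearity 12 (1999).
\bibitem{BD} E. Bru\`e, C. De Lellis, Anomalous dissipation for the forced 3D Navier-Stokes equations, Comm. Math. Phys. 400 (2023).
\bibitem{CP} A. Cheskidov, Q. Peng, Anomalous dissipation at Onsager-critical regularity, arXiv:2512.24568.
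\bibitem{CCS} M. Colombo, G. Crippa, M. Sorella, Anomalous dissipation and lack of selection in the Obukhov-Corrsin theory of scalar turbulence, Ann. PDE 9 (2023).
\bibitem{D} R. Danchin, The inviscid limit for density-dependent incompressible fluids, Ann. Fac. Sci. Toulouse Math. 15 (2006).
\bibitem{DM} R. Danchin, P. B. Mucha, The incompressible Navier-Stokes equations in vacuum, Comm. Pure Appl. Math. 72 (2019).
\bibitem{DP} L. De Rosa, J. Park, No anomalous dissipation in two-dimensional incompressible fluids, arXiv:2403.04668.
\bibitem{ELN} T. Elgindi, M. Lopes Filho, H. Nussenzveig Lopes, Absence of anomalous dissipation for vortex sheets, arXiv:2504.18523.
\bibitem{FLW} X. Fan, B. L\"u, X. Wang, Hardy space and exponential decay of inhomogeneous Navier-Stokes system in $\mathbb R^2$, arXiv:2610.04884.
\bibitem{H} M. Hillairet, Lack of collision between solid bodies in a 2D incompressible viscous flow, Comm. Partial Differential Equations 32 (2007).
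\bibitem{L} P.-L. Lions, Mathematical Topics in Fluid Mechanics, Vol. 1, Oxford University Press, 1996.
\bibitem{LCS} M. C. Lombardo, M. Cannone, M. Sammartino, Well-posedness of the boundary layer equations, SIAM J. Math. Anal. 35 (2003).
\bibitem{LSZ} B. L\"u, X. Shi, X. Zhong, Global existence and large time asymptotic behavior of strong solutions to the Cauchy problem of 2D density-dependent Navier-Stokes equations with vacuum, Nonlinearity 31 (2018).
\bibitem{PT} C. Prange, J. Tan, Free boundary regularity of vacuum states for incompressible viscous flows in unbounded domains, preprint, 2023.
\bibitem{SC} M. Sammartino, R. E. Caflisch, Zero viscosity limit for analytic solutions of the Navier-Stokes equation on a half-space I, II, Comm. Math. Phys. 192 (1998).
\bibitem{SW} J. Schr\"oder, E. Wiedemann, On the vanishing viscosity limit for inhomogeneous incompressible Navier-Stokes equations on bounded domains, arXiv:2507.01642.
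\bibitem{SLW} F. T. Smith, L. Li, G. X. Wu, Air cushioning with a lubrication/inviscid balance, J. Fluid Mech. 482 (2003), 291--318.
\bibitem{V} A. Violini, $L^2(\mathbb R^2)$ well-posedness and logarithmic Lipschitz regularity for the density patch problem, arXiv:2607.10676.
\end{thebibliography}
\end{document}
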